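\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\fa{\mathfrak{a}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\cC{\mathcal{C}}
\newcommand\oI{{\overline{I}}}
\newcommand\oJ{{\overline{J}}}
\newcommand\oU{\overline{U}}
\newcommand\wU{\widetilde{U}}
\newcommand\ttt{\mathbf{t}}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Combinatorial binomial primary decomposition]
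{A short proof of combinatorial binomial primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13F65, Secondary: 20M25, 05E40}

\begin{abstract}
The lattice point description of the primary components of a binomial
ideal in characteristic zero, due to Dickenstein, Matusevich, and
Miller, is given a short proof that uses only textbook algebra.  The
combinatorial half comes from representing each finite congruence
class by its greatest element and comparing least terms.  The
arithmetic half comes from splitting the quotient by a binomial ideal,
after some variables are inverted, into a direct sum of domains.
Minimal and embedded primes are treated together.
\end{abstract}
\maketitle

\section{Introduction}

An ideal in a polynomial ring is called binomial when it has
generators with no more than two terms each.  Modulo such an ideal,
the monomials fall into classes of mutually proportional ones, so the
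ideal partitions the lattice points of an orthant.  Much of its
algebra can be read from this partition.

Over an algebraically closed field, Eisenbud and Sturmfels \cite{ES}
showed that a binomial ideal has a primary decomposition into binomial
ideals.  Dickenstein, Matusevich, and Miller then identified the
components in characteristic zero \cite[Theorem~3.2]{DMM}.  A
component is obtained by adding the binomials of its prime (and, for
an embedded prime, high powers of the variables in that prime),
saturating, and adding the monomials whose classes are infinite in a
suitable sense.  Their theorem was developed for the study of
hypergeometric systems \cite{dmod}; see \cite{Mil} for an exposition.

The purpose of this article is to prove that theorem, restated as
Theorem~\ref{t:components}, in a simpler way.  We also obtain its two
companions in \cite{DMM}, on faces of affine semigroups over any field
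(Theorem~\ref{t:face}) and on toral primes (Theorem~\ref{t:toral}).
No result about binomial ideals is assumed.  The prerequisites are the
Smith normal form and the basic theory of primary decomposition in
noetherian rings, as in \cite[Chapter~3]{Eis}.

The original proof has two substantial ingredients.  One is a
five-part structure theorem \cite[Proposition~2.12]{DMM}, which
partially orders certain orbits of classes, builds a filtration from
them, and shows that its quotients are finitely generated and
torsion-free of rank one.\footnote{Numbering in \cite{DMM} refers to
the version dated March 2008.  Its Theorem~2.14 is Theorem~2.15 in
the journal.}  The other is the decomposition theorem
\cite[Theorem~7.1$'$]{ES}, which justifies adding the binomials of the
prime.  Later descriptions of primary components go through
mesoprimary decomposition \cite{KM,MO}, or through witness monomials
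for cellular ideals \cite{Kah,EM}.  They reach further in some
directions, notably positive characteristic, but they have theories of
their own to develop or import.  Here the first ingredient is replaced
by the last two paragraphs of the proof of Theorem~\ref{t:face}, and
the second by Lemma~\ref{l:domains} and a standard criterion.  We have
not found this route in the literature.

Several ideas are borrowed.  The grading by classes, the argument that
infinite classes vanish upon localization, and the reduction from a
polynomial ring to a semigroup ring are those of \cite{DMM}.  The
representatives we choose for finite classes are standard monomials
for a local order, as in the theory of standard bases of Hironaka,
Grauert, and Mora; see \cite[Chapter~1]{GP}.  The lattice ideals in the
proof of Lemma~\ref{l:domains} are the ones used to locate associated
primes in \cite[Theorem~8.1]{ES} and \cite[Theorem~15.11]{KM}, and
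they are split as in \cite[Section~2]{ES}.

\subsection*{Overview of results}

Consider first a prime generated by monomials, and invert the
monomials outside of it.  After the infinite classes are killed, the
quotient ring has one basis vector for each finite class.  Order the
lattice points so that distance from the face of the prime is compared
first.  A finite class has a greatest element, its \emph{peak}, and
rewriting a monomial in the basis of peaks can only raise its
exponent.  The least term of a polynomial outside the prime is a unit,
and translation by a unit takes peaks to peaks.  So multiplication by
such a polynomial never loses the least term, and the polynomial is a
nonzerodivisor.  This is the proof of Theorem~\ref{t:face}.

A general binomial prime becomes a monomial prime modulo its lattice
ideal~$I_\rho$.  What has to be shown is that adding $I_\rho$ does no
harm, meaning that it kills no element whose annihilator is the prime.
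The inverted monomials permute the classes, and sorting the classes
into orbits exhibits the quotient ring, as a module over a Laurent
polynomial ring, as a direct sum of domains.  In such a module, no
nonzero element of the submodule generated by~$I_\rho$ is annihilated
by~$I_\rho$.  That finishes the proof of Theorem~\ref{t:components},
and it is the only place where the hypotheses on the field are used.

\section{Binomial ideals localized at a face}\label{s:face}

In this section $\kk$ is any field, and $Q \subseteq \ZZ^\ell$ is an
\emph{affine semigroup}, that is, a finitely generated submonoid.  The
ring $\kk[Q]$ has a basis of monomials $\ttt^u$ for $u \in Q$, and
$\kk\{X\}$ denotes the span of those with exponent in $X \subseteq Q$.
An ideal is \emph{binomial} if it is generated by elements $\ttt^u -
\lambda\ttt^v$ with $\lambda \in \kk$, where $\lambda = 0$ is allowed.

\begin{defn}
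The \emph{congruence} of a binomial ideal $I \subseteq \kk[Q]$ sets $u
\sim_I v$ when $\ttt^u - \lambda\ttt^v \in I$ for some $\lambda \neq
0$; equivalently, when $\ttt^u$ and $\ttt^v$ span the same subspace of
$\kk[Q]/I$.  The exponents of the monomials in~$I$, if there are any,
form one class, the \emph{monomial class}.
\end{defn}

If $u \sim_I v$ then $u + w \sim_I v + w$ for all $w \in Q$.  Hence
translation by $w$ injects each class into a class, and translation by
a unit of~$Q$ permutes the classes.

\begin{lemma}\label{l:classes}
A binomial ideal $I$ is the direct sum of the spaces $I \cap
\kk\{\Gamma\}$ over all classes~$\Gamma$.  Thus $\kk[Q]/I$ is a direct
sum of lines, one for each non-monomial class.  If $I$ is proper, then
no finite class is the monomial class.
\end{lemma}
\begin{proof}
The monomial multiples of the binomial generators span~$I$, and each
is supported on one class.  If $\ttt^u \in I$, then the monomial class
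contains $u + Q$.  This set is infinite unless $Q = \{0\}$, in which
case $I$ is not proper.
\end{proof}

A \emph{face} of~$Q$ is a subset $\Phi = Q \cap \ker\omega$, where
$\omega: \ZZ^\ell \to \RR$ is linear and nonnegative on~$Q$.  Its
prime ideal is $\pp_\Phi = \kk\{Q \minus \Phi\}$.  Inverting the
monomials of~$\Phi$ yields $\kk[Q + \ZZ\Phi]$.  Write $I[\ZZ\Phi]$ for
the extension of~$I$ to this ring, and $(I:\ttt^\Phi) = I[\ZZ\Phi]
\cap \kk[Q]$.  For an ideal $I$ and a prime $\pp \supseteq I$ in any
noetherian ring, set
\[
  \loc_\pp(I) = \{f \mid sf \in I \text{ for some } s \notin \pp\}.
\]
When $\pp$ is minimal over~$I$, this ideal is the unique $\pp$-primary
component of~$I$.  The next result is therefore
\cite[Theorem~2.14]{DMM}, with its minimality hypothesis removed.

\begin{theorem}\label{t:face}
Let $\Phi$ be a face of\/~$Q$ and $I \subseteq \pp_\Phi$ a binomial
ideal.  Let $U$ be the set of $u \in Q$ whose class in $Q + \ZZ\Phi$
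under $\sim_{I[\ZZ\Phi]}$ is infinite.  Then
\[
  \loc_{\pp_\Phi}(I) = (I:\ttt^\Phi) + \kk\{U\},
\]
and $\ttt^u$ lies in this ideal if and only if $u \in U$.
\end{theorem}
\begin{proof}
Write $Q' = Q + \ZZ\Phi$ and $I' = I[\ZZ\Phi]$, a proper ideal.  The
union $U' \subseteq Q'$ of the infinite classes is stable under
adding~$Q'$, so $N = I' + \kk\{U'\}$ is an ideal of $\kk[Q']$.  By
Lemma~\ref{l:classes}, $\kk[Q']/N$ is a direct sum of lines, one for
each finite class, and an element lies in~$N$ exactly when the sum of
its terms outside~$U'$ lies in~$I'$.  Hence the monomials in~$N$ are
those of~$U'$, and $N \cap \kk[Q] = (I:\ttt^\Phi) + \kk\{U\}$.

Clearly $(I:\ttt^\Phi) \subseteq \loc_{\pp_\Phi}(I)$.  Let $u \in U$
have class~$\Gamma$.  Finitely many of the monomials of~$\Gamma$
generate the same ideal of $\kk[Q']$ as all of them do, so $\Gamma$
contains elements $v$ and $v + w$ with $0 \neq w \in Q'$.  Some
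binomial $1 - \lambda\ttt^w$ therefore kills $\ttt^v$ modulo~$I'$, and
hence kills~$\ttt^u$.  Writing $w = q - \phi$ with $q \in Q$ and $\phi
\in \Phi$, we get $(\ttt^\phi - \lambda\ttt^q)\ttt^u \in
(I:\ttt^\Phi)$.  The first factor lies outside $\pp_\Phi$ because $q
\neq \phi$.  Thus $\ttt^u \in \loc_{\pp_\Phi}(I)$.

For the opposite containment, it suffices to show that each $s \in
\kk[Q] \minus \pp_\Phi$ is a nonzerodivisor on $\kk[Q']/N$.  Order
$\ZZ^\ell$ by the value of~$\omega$, breaking ties lexicographically.
This total order is invariant under translation.  Call the greatest
element of a finite class a \emph{peak}.  The peak monomials form a
basis of $\kk[Q']/N$, and they have two properties.
\begin{enumerate}
\item[(a)]
Modulo~$N$, each monomial $\ttt^v$ is zero or a scalar multiple of a
peak monomial $\ttt^{v'}$ with $v' \geq v$.
\item[(b)]
If $u$ is a peak and $\phi \in \Phi$, then $u + \phi$ is a peak,
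because translation by the unit~$\phi$ permutes the classes and
preserves the order.
\end{enumerate}

Let $f$ be a nonzero linear combination of peak monomials, with least
term $a\ttt^u$.  Since $\omega$ vanishes on some exponent of~$s$, the
least term of~$s$ is $c\ttt^\phi$ with $\phi \in \Phi$.  Then
\[
  sf = ac\,\ttt^{u+\phi} + (\text{terms with exponents greater than }
  u + \phi).
\]
By~(b), $\ttt^{u+\phi}$ is a basis vector.  By~(a), it does not appear
when the other terms are rewritten in the basis.  Hence $sf \notin N$.
\end{proof}

\begin{example}
Let $I = \<x - y^2, x^3 - y^4\> \subseteq \kk[x,y]$ and $\Phi =
\{0\}$, with $\omega$ the total degree.  The finite classes, written
multiplicatively, are $\{1\}$, $\{y\}$, $\{x,y^2\}$, and $\{xy,y^3\}$.
Their peaks are $1,y,y^2,y^3$, and the component at the origin is $\<x
- y^2, y^4\>$.  Least elements would not serve as representatives,
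since rewriting $y^2$ as $x$ lowers the exponent.
\end{example}

\section{Primary components in characteristic zero}\label{s:primary}

From now on $\kk$ is algebraically closed of characteristic zero, and
$R = \kk[t_1,\ldots,t_n]$.  For $J \subseteq \{1,\ldots,n\}$ with
complement~$\oJ$, set $\mm_J = \<t_j \mid j \in \oJ\>$ and $\ttt_J =
\prod_{j \in J} t_j$, and let
\[
  \Lambda = \kk[\ZZ^J] \ \subseteq\ S = R[\ttt_J^{-1}]
  = \kk[\ZZ^J \times \NN^\oJ].
\]
A \emph{saturated character} of~$\ZZ^J$ is a homomorphism $\rho: L \to
\kk^*$ on a sublattice $L \subseteq \ZZ^J$ with $\ZZ^J/L$
torsion-free.  Writing $u_+$ and $u_-$ for the positive and negative
parts of~$u$, define
\[
  I_\rho = \<\ttt^{u_+} - \rho(u)\ttt^{u_-} \mid u \in L\> \subseteq R
  \qquad\text{and}\qquad I_{\rho,J} = I_\rho + \mm_J.
\]
The generators of~$I_\rho$ also generate an ideal $\fa_\rho \subseteq
\Lambda$, and $\Lambda/\fa_\rho$ is a Laurent polynomial ring.

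Let $\Phi$ be the image of $\NN^J$ in $\ZZ\Phi = \ZZ^J/L$.  It is a
face of the affine semigroup $Q = \Phi \times \NN^\oJ$.  As $L$ is a
direct summand of~$\ZZ^J$, the character $\rho$ extends to $\chi:
\ZZ^n \to \kk^*$, trivial on~$\ZZ^\oJ$.  Define a surjection
\begin{equation}\label{eq:pi}
  \pi: R \to \kk[Q], \qquad \ttt^u \mapsto \chi(u)\,\ttt^{u + L}.
\end{equation}
Its kernel is spanned by the binomials $\ttt^u - \rho(u-v)\ttt^v$ with
$u - v \in L$, so it equals~$I_\rho$.  Consequently $I_{\rho,J} =
\pi^{-1}(\pp_\Phi)$ is a prime not containing~$\ttt_J$.  The map $\pi$
extends to a surjection $S \to \kk[\ZZ\Phi \times \NN^\oJ]$ with
kernel~$I_\rho S$.

\begin{lemma}\label{l:domains}
Let $I \subseteq R$ be a binomial ideal.
\begin{enumerate}
\item
As a $\Lambda$-module, $S/IS$ is a direct sum of domains
$\Lambda/\fa_\tau$, for various saturated characters $\tau$
of\/~$\ZZ^J$.
\item
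If $f \in I + I_\rho$ and $I_\rho f \subseteq I$, then $f \in
(I:\ttt_J^\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\ZZ^J$ permutes the non-monomial classes of $\sim_{IS}$.
Collecting the lines of Lemma~\ref{l:classes} by orbits writes $S/IS$
as a direct sum of cyclic modules $\Lambda\ttt^u$, one for each orbit.
Fix one, and let $H \subseteq \ZZ^J$ be the stabilizer of the class
of~$u$.  Choose a basis $g_1,\ldots,g_m$ of~$\ZZ^J$ and positive
integers $d_1,\ldots,d_r$ such that $d_1g_1,\ldots,d_rg_r$ is a basis
of~$H$, and put $y_i = \ttt^{g_i}$.  For suitable $c_i \in \kk^*$
there is a surjection
\[
  \Lambda/\<y_1^{d_1} - c_1, \ldots, y_r^{d_r} - c_r\>
  \longrightarrow \Lambda\ttt^u.
\]
It is injective, because the source is spanned by the monomials $y^a$
with $0 \leq a_i < d_i$ for $i \leq r$, and these carry $\ttt^u$ into
distinct lines.  Each $y_i^{d_i} - c_i$ has $d_i$ distinct roots
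in~$\kk^*$.  The Chinese remainder theorem thus splits the source into
the rings $\Lambda/\<y_1 - \zeta_1,\ldots,y_r - \zeta_r\>$ with
$\zeta_i^{d_i} = c_i$, which proves item~1.

In item~2, the image of~$f$ in $M = S/IS$ lies in $\fa_\rho M$ and is
killed by~$\fa_\rho$.  The first condition makes its component vanish
in each summand on which $\fa_\rho$ acts as zero.  The second does so
in every other summand, since these are domains.  Hence $f \in IS$.
\end{proof}

Primary decompositions will always have one component for each
associated prime.  The following criterion is standard (compare
\cite{Yao}).  It tests each prime separately, so components taken from
different decompositions can be mixed freely.

\begin{lemma}\label{l:valid}
For each associated prime $P$ of an ideal~$I \subseteq R$, let $C_P
\supseteq I$ be $P$-primary.  Then $I = \bigcap_P C_P$ if and only if
no $C_P$ contains an element $f$ with $(I:f) = P$.
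\end{lemma}
\begin{proof}
If the intersection exceeds~$I$, then it contains an $f$ for which
$(I:f)$ is prime, and this prime is associated to~$I$.  Conversely,
suppose $I = \bigcap_{P'} C_{P'}$ and $(I:f) = P$.  The prime $P$ is
the intersection of the ideals $(C_{P'}:f)$, so it equals one of them.
For that one, $f \notin C_{P'}$, and taking radicals gives $P' = P$.
\end{proof}

We can now prove \cite[Theorem~3.2]{DMM}.

\begin{theorem}\label{t:components}
Let $P = I_{\rho,J}$ be an associated prime of a binomial ideal $I
\subseteq R$.  Given an ideal $K \subseteq \mm_J$ generated by
monomials in the variables indexed by~$\oJ$, let $\approx$ be the
congruence of $(I + I_\rho + K)S$ on $\ZZ^J \times \NN^\oJ$.  Let
$\wU_K$ consist of those $u \in \NN^n$ whose class under $\approx$ has
infinite image in $\ZZ\Phi \times \NN^\oJ$, and set
\[
  \cC_K = \big((I + I_\rho + K) : \ttt_J^\infty\big) + \kk\{\wU_K\}.
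\]
\begin{enumerate}
\item
If $P$ is minimal over~$I$ and $K = 0$, then $\cC_K$ is the
$P$-primary component of~$I$.
\item
If $K$ contains a power of $t_j$ for each $j \in \oJ$, then $\cC_K$ is
the $P$-primary component of $I + I_\rho + K$.
\item
Suppose in addition that $K$ lies in some $P$-primary component
of~$I$, as it does if it lies in a high enough power of\/~$\mm_J$.
Then $\cC_K$ can serve as the $P$-primary component in any primary
decomposition of~$I$.
\end{enumerate}
In every case, $\ttt^u \in \cC_K$ if and only if $u \in \wU_K$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:face} to the binomial ideal $\pi(I + K) \subseteq
\pp_\Phi$, with $\pi$ as in~\eqref{eq:pi}.  Since $\pi$ has kernel
$I_\rho$ and sends monomials to nonzero multiples of monomials, the
classes of~$\approx$ are the preimages of the classes of $\pi(I +
K)[\ZZ\Phi]$.  So $\wU_K$ is the preimage of~$U$.  Pulling the
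conclusion of Theorem~\ref{t:face} back along~$\pi$ yields the claim
about monomials, as well as
\[
  \cC_K = \loc_P(I + I_\rho + K).
\]
In all three items, $P$ is minimal over $I + I_\rho + K$.  Hence
$\cC_K$ is the $P$-primary component of that ideal, which proves
item~2.

In items~1 and~3, some $P$-primary component $C$ of~$I$ contains~$K$.
(Any such $C$ contains a power of~$P$, and so a power of~$\mm_J$.)
Suppose that $f \in \cC_K$ satisfies $(I:f) = P$, and choose $s \notin
P$ with $sf \in I + K + I_\rho$.  As $I_\rho\, sf \subseteq I$,
Lemma~\ref{l:domains}.2 applies to the binomial ideal $I + K$ and
gives
\[
  \ttt_J^e\, sf \in I + K \subseteq C \quad\text{for some } e.
\]
But $\ttt_J^e s \notin P$, so $f \in C$, contrary to
Lemma~\ref{l:valid}.  Thus no such $f$ exists, and by the same lemma
$\cC_K$ can replace the $P$-primary component in any decomposition.
This is item~3.  It also gives item~1, since the component at a
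minimal prime is unique.
\end{proof}

\begin{remark}
The condition in item~3 is necessary as well as sufficient, because $K
\subseteq \cC_K$.
\end{remark}

Theorem~\ref{t:components} presupposes a prime of the form
$I_{\rho,J}$.  That all associated primes have this form is due to
Eisenbud and Sturmfels \cite[Theorem~6.1 and Corollary~2.6]{ES}.  In
characteristic zero it too follows from Lemma~\ref{l:domains}.

\begin{cor}\label{c:ass}
Every associated prime of a binomial ideal $I \subseteq R$ has the
form $I_{\rho,J}$.  Hence $I$ is an intersection of ideals $\cC_K$ as
in Theorem~\ref{t:components}, one for each associated prime.
\end{cor}
\begin{proof}
Let $P = (I:f)$ be prime, and put $J = \{j \mid t_j \notin P\}$.  The
image of~$f$ in $S/IS$ has annihilator $PS$ in~$S$, so its annihilator
in~$\Lambda$ is the prime $PS \cap \Lambda$.  By
Lemma~\ref{l:domains}.1, this prime is a finite intersection of
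ideals~$\fa_\tau$, so it is one of them, say~$\fa_\rho$.  Since $S =
\Lambda \oplus \mm_J S$ and $\mm_J \subseteq P$, we get $PS =
I_{\rho,J}S$.  Contracting to~$R$ gives $P = I_{\rho,J}$.
\end{proof}

\section{Toral components and multigradings}\label{s:toral}

An integer $d \times n$ matrix $A$ grades $R$ by $\deg \ttt^u = Au$.
Following \cite{DMM}, a graded prime $P$ is \emph{toral} if the graded
pieces of $R/P$ have bounded dimension.  For such a prime, the set
$\wU_K$ can be found inside $\NN^\oJ$.  Together with
Theorem~\ref{t:components}, the next statement gives
\cite[Theorem~4.13]{DMM}, subject to Remark~\ref{r:one}.

\begin{theorem}\label{t:toral}
In Theorem~\ref{t:components}, assume that $I$ is $A$-graded and $P$
is toral.  Let $\oI \subseteq \kk[\NN^\oJ]$ be the image of~$I$ under
the substitution $t_j \mapsto \chi(e_j)$ for $j \in J$, and let $\oU_K
\subseteq \NN^\oJ$ be the union of the infinite classes of\/ $\oI +
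K$.  Then $\wU_K = \NN^J \times \oU_K$, and
\[
  \cC_K = \big((I + I_\rho) : \ttt_J^\infty\big)
  + \<\ttt^u \mid u \in \oU_K\>.
\]
\end{theorem}
\begin{proof}
We have $AL = 0$, because $P$ is graded and contains no monomial
supported on~$J$.  If some $w \in \ZZ^J \minus L$ had $Aw = 0$, then
for every~$r$ the monomials with exponents $iw_+ + (r-i)w_-$, for $0
\leq i \leq r$, would have equal degree and be independent modulo~$P$.
Therefore $A$ induces an injection $\ZZ\Phi \to \ZZ^d$.

The ideal $I' = \pi(I+K)[\ZZ\Phi]$ of $\kk[\ZZ\Phi \times \NN^\oJ]$ is
$\ZZ^d$-graded.  The map $\varepsilon$ that sets $\ttt^\phi = 1$ for
$\phi \in \ZZ\Phi$ takes it onto $\oI + K$, a proper ideal graded by
$\ZZ^d/A\ZZ^J$.  Fix $\alpha \in \ZZ^d$ with coset $\bar\alpha$.  By
the injectivity just proved, $\varepsilon$ matches the monomials of
degree~$\alpha$ bijectively with those of degree~$\bar\alpha$.  It
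also takes $I'_\alpha$ onto $(\oI + K)_{\bar\alpha}$, since the pieces
of~$I'$ with degrees in $\bar\alpha$ differ by factors~$\ttt^\phi$.
On either side, a non-monomial class lies in a single degree.  So
projection to $\NN^\oJ$ maps each non-monomial class bijectively onto
a class, and it maps the monomial class into the monomial class.
Monomial classes being infinite, $\wU_K = \NN^J \times \oU_K$.

It remains to drop $K$ from the saturation.  The set $\ZZ^J \times
\oU_K$ contains the exponents of all monomials in~$KS$, and it is a
union of classes of $(I + I_\rho)S$.  If $f \in (I + I_\rho + K)S \cap
R$, then the terms of~$f$ outside this set therefore sum to an element
of $(I + I_\rho)S \cap R$, by Lemma~\ref{l:classes}.  The other terms
lie in $\kk\{\wU_K\}$.
\end{proof}

\begin{remark}\label{r:one}
In \cite[Theorem~4.13]{DMM} the substitution is $t_j \mapsto 1$.  This
agrees with ours when $\rho$ is trivial, which can be arranged by
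rescaling the variables.  The rescaling is needed: for the toral prime
$I = \<t_1 + t_2, t_3\>$ with $A = [1\ 1\ 1]$, setting $t_1 = t_2 = 1$
produces the unit ideal.  We believe that this has been pointed out
before, and claim no credit for it.
\end{remark}

\section{An example and the role of the field}

\begin{example}
Let $I = \<y(x^2 - 1), y^2\> \subseteq \kk[x,y]$, and invert~$x$.  The
non-monomial classes form two orbits, those of $1$ and~$y$, so
Lemma~\ref{l:domains} reads
\[
  S/IS \cong \Lambda \oplus \Lambda/\<x-1\> \oplus \Lambda/\<x+1\>.
\]
The three summands account for the associated primes $\<y\>$ and $\<x
\pm 1, y\>$.  For $\<y\>$ the lattice $L$ is zero and the class of~$y$
is infinite, so the component is~$\<y\>$.  For the other two, $L =
\ZZ$; take $K = \<y^2\>$.  The classes of $1$ and~$y$ then have
one-point images modulo~$L$, so neither is killed.  The result is
\[
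  I = \<y\> \cap \<x - 1, y^2\> \cap \<x + 1, y^2\>.
\]
\end{example}

In characteristic~$2$ the same ideal shows why the hypothesis on~$\kk$
is needed.  The module $\Lambda y \cong \Lambda/\<(x-1)^2\>$ no longer
splits.  The element $y(x-1)$ has annihilator $\<x-1,y\>$ modulo~$I$
and is a multiple of $x - 1$, so by Lemma~\ref{l:valid} no component
for that prime can contain $x - 1$.  Theorem~\ref{t:face} is
unaffected.  For primary components in positive characteristic, see
\cite{ES,KM,EM}.

\raggedbottom
\end{document}
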